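\documentclass[11pt]{article}
\usepackage[a4paper,total={6.2in,8.9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\supp}{\operatorname{supp}}

\title{Generic uniqueness of soap films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

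\begin{abstract}
We prove that for a generic smooth solid wire in $\R^3$, in the sense of Baire, two distinct soap films in equilibrium have different areas and different traces on the wire. The films may have \emph{triple curves} and \emph{tetrahedral points}, and no convexity, stability or topological assumption is made. It follows that for a generic wire Plateau's problem with a homotopic spanning condition has exactly one solution, simultaneously for all spanning classes of finite infimum. The main step is a substitute for unique continuation across a triple curve.
\end{abstract}

\section*{Introduction}

\subsection*{Motivation and comments}

Plateau observed that a soap film is made of smooth sheets meeting in threes along curves, and that these curves meet in fours at isolated points. Almgren \cite{Alm76} and Taylor \cite{Tay76} derived these laws from area minimization. Films of least area which obey them were constructed by Harrison and Pugh \cite{HP} and, for arbitrary closed wires, by De Lellis, Ghiraldin and Maggi \cite{DGM}. Since a symmetric wire may bound a film which is not symmetric, the natural form of the uniqueness question is the following:
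\begin{center}
\emph{Does a generic wire bound only one soap film of least area?}
\end{center}

For surfaces without junctions the answer is well understood. Morgan \cite{Mor78} proved in 1978 that almost every curve in $\R^3$ bounds a unique area-minimizing surface, and he treated higher dimensions in \cite{Mor82}. Caldini's thesis \cite{Cal} contains a generic uniqueness theorem for integral currents of any codimension, with respect to the flat norm. Caldini, Marchese, Merlo and Steinbr\"uchel \cite{CMMS} obtained one in strong topologies, and they also give the history of the question. These proofs force two minimizers to share a piece, and then conclude by unique continuation.

For soap films this last step breaks down, because the triple curves disconnect the regular part. The germ of a sheet along the wire does not say where the sheet ends, and there may be many layers of sheets which never touch the wire. The same difficulty is met in \cite[Section 3.2]{Cal} and \cite{CMS} for branched transport networks. There it is overcome by adding small dipoles to the boundary at interior points of a minimizer and examining how the competitors respond. Such a perturbation is small in the flat norm, but it is not a deformation of a wire. For planar Steiner trees one has instead an exact continuation principle, due to Oblakov; see \cite{Che} and \cite{BCRT}. We know of no generic uniqueness theorem for surfaces with triple curves.

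We answer the question affirmatively for solid wires, that is, compact domains with smooth boundary on which the film is free to slide (Corollary \ref{c:main}). In fact, for a generic wire no two films in equilibrium, minimizing or not, have the same area (Theorem \ref{t:main}). The latter statement also holds for generic closed curves, for the films which are regular along the curve (Theorem \ref{t:thin}).

The first steps of the proof follow \cite{Cal}: a category reduction and a shared piece. We conclude with a test by interior dipoles. What is new is that the interior dipoles can be \emph{simulated from the wire}, through any number of triple curves. We borrow the use of the first variation at the boundary from Morgan, and the Fredholm setting from White's theory of smooth minimal surfaces \cite{Whi}. Detecting an interface by sources which concentrate near it is a familiar device in inverse problems, see Isakov \cite{Isa}.

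\subsection*{Guide to the paper}

Section \ref{s:reg} introduces Plateau surfaces and shows that minimizing films belong to this class. Section \ref{s:def} computes the response of a Plateau surface to a dipole and parametrizes the nearby surfaces. Section \ref{s:uniq} contains the uniqueness theorems and their proofs.

\section{Existence and regularity results}\label{s:reg}

\subsection{Preliminaries}

Let $D$ be the closed unit ball of $\R^3$. Let $\cW\subset C^\infty(D)$ be the open set of functions $\rho$ which are positive on $\partial D$ and have $0$ as a regular value. The \emph{wire} defined by $\rho$ is $W=\{\rho\le0\}$, and $\Omega:=\R^3\setminus W$. Up to scaling, every compact domain with smooth boundary is a wire.

Let $\mathbf Y$ be the union of three half-planes meeting at $120^\circ$, and let $\mathbf T$ be the cone over the edges of a regular tetrahedron. A \emph{model} is a pair $(C,C')$ of one of two kinds:
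\begin{itemize}
\item $C'=\R^3$, and $C$ is a plane, $\mathbf Y$ or $\mathbf T$;
\item $C'$ is a closed half-space, and $C$ is the part in $C'$ of a plane or of a $\mathbf Y$ orthogonal to $\partial C'$.
\end{itemize}

\begin{definition}\label{d:plateau}
A \emph{Plateau surface} for $\rho$ is a nonempty compact set $K\subset\overline\Omega$ with the following properties. Near each point of $K$, the pair $(K,\overline\Omega)$ is the image of a model under a $C^{1,\alpha}$ diffeomorphism, for some $\alpha>0$. Moreover, the area of $K$ is stationary under the flows which preserve $W$. The \emph{trace} of $K$ is $\partial K:=K\cap\partial W$.
\end{definition}

The \emph{vertices} of $K$ are its $\mathbf T$ points and its $\mathbf Y$ points on $\partial W$. The \emph{edges} are the triple curves and the contact curves on $\partial W$, with the vertices removed. The \emph{faces} are the components of what remains. We write $\nu$, $A$ and $\eta$ for the normal, the second fundamental form and the outer conormal of a face. Stationarity means that the faces are minimal, that $\eta_1+\eta_2+\eta_3=0$ on triple curves, and that $\eta=-\nabla\rho/|\nabla\rho|$ on contact curves. In particular the tangent cones are congruent to the models. By the convex hull property, $K\subset D$ and every component of $K$ meets $\partial W$.

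The faces are smooth up to the edges, and analytic up to the triple curves, which are analytic too \cite{KNS}. Let $r$ be the distance from the vertices, truncated at $1$. Applying these regularity estimates at scale $r$ gives
\begin{equation}\label{e:decay}
|\nabla^jA|\le C_j\,r^{\alpha-1-j}\qquad(j\ge0),
\end{equation}
and the same bounds for the curvature of the edges.

By \emph{unique continuation} we mean two classical facts. Two minimal surfaces with a common smooth boundary arc, and the same conormal along it, coincide near the arc. A solution of the Jacobi equation on a connected surface is zero if it vanishes on an open set or has zero Cauchy data on an arc.

Let $\cK_k$ be the set of pairs $(\rho,K)$ for which Definition \ref{d:plateau} holds in every ball $B_{1/k}(x)$, $x\in K$, with a diffeomorphism $\phi$ of $\R^3$ such that
\[
|\phi(0)|+\|D\phi\|_{C^{0,1/k}}+\|(D\phi)^{-1}\|_\infty\le k .
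\]
Every Plateau surface belongs to some $\cK_k$.

\begin{lemma}\label{l:compact}
Let $(\rho_j,K_j)\in\cK_k$ and $\rho_j\to\rho$ in $\cW$. Then a subsequence of $K_j$ converges in the Hausdorff distance to some $K$ with $(\rho,K)\in\cK_k$. The vertices, their tangent cones, the traces and the areas converge, and the convergence is smooth away from the vertices.
\end{lemma}

\begin{proof}
By Ascoli--Arzel\`a, the local diffeomorphisms $\phi_j$ subconverge in $C^1_{\rm loc}$ to diffeomorphisms $\phi$ with the same bounds. Thus $K_j$ is locally the image of $K$ under maps $\phi_j\circ\phi^{-1}$ which tend to the identity in $C^1$. The estimates \eqref{e:decay} are uniform in $j$. They give the smooth convergence, and with it the stationarity of $K$.
\end{proof}

\subsection{Minimizing films}

Let $\mathcal C$ be a nonempty family of nontrivial free homotopy classes of loops in $\Omega$. A relatively closed set $K\subset\Omega$ \emph{spans} if it meets all the loops in these classes. Assume that the infimum of $\Haus^2$ over spanning sets is finite. By \cite[Theorem 4]{DGM}, it is attained by a set which is the support in $\Omega$ of its own area measure. We call every such set a \emph{minimizing film}.

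Free boundary regularity goes back to Taylor \cite{Tay77} and Gr\"uter and Jost \cite{GJ}. We deduce the statement that we need from the interior theory, by reflection.

\begin{proposition}\label{p:reg}
The closure of a minimizing film is a Plateau surface with the same area.
\end{proposition}

\begin{proof}
The proof of \cite[Theorem 4(c)]{DGM} shows that a minimizing film $K$ is minimal in $\Omega$ in the sense of Almgren. So \cite{Tay76} gives its structure in $\Omega$. Flows preserving $W$ preserve the spanning condition, hence $K$ is stationary for them. By the monotonicity formula, in the interior and at the free boundary \cite{GJ}, $K$ is bounded and
\[
cs^2\le\Haus^2(K\cap B_s(x))\le Cs^2\qquad\text{for $x\in\overline K$ and small $s$.}
\]
The lower bound implies that $\Haus^2(\overline K\cap\partial W)=0$.

Fix $x\in\overline K\cap\partial W$. Let $M$ be the double of $\overline\Omega$. In Fermi coordinates its metric is Lipschitz. Let $\tilde K\subset M$ be the double of $\overline K$, and let $B$ be a small coordinate ball centred at $x$. We claim that
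\begin{equation}\label{e:double}
\Haus^2(\tilde K\cap B)\le\Haus^2(\phi(\tilde K\cap B))
\end{equation}
for every Lipschitz map $\phi:B\to B$ which is the identity near $\partial B$. Extend $\phi$ by the identity. It suffices to show that each half of $\phi(\tilde K)$, seen in $\Omega$, spans.

Suppose that a loop of $\mathcal C$, which we take transversal to $\partial B$, misses one half. The loop is not contained in $B$, and each of its arcs in $\overline B$ joins two points of $\partial B$ while avoiding $\phi(\tilde K)$. Take a smooth approximation of $\phi$ which is the identity near $\partial B$ and is transversal to the arc. The preimage of the arc is a compact $1$-manifold whose boundary consists of the same two points. So these points are joined in $\overline B\setminus\tilde K$. Fold this path into $\overline\Omega$ and push it into $\Omega$. Since $B\cap\Omega$ is simply connected, replacing all the arcs in this way gives a loop of $\mathcal C$ which misses $K$. This contradiction proves \eqref{e:double}.

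By K\"all\'en \cite{Kal}, a compact manifold with a Lipschitz metric has a $C^{1,\alpha}$ isometric embedding in some $\R^N$, for $\alpha<1/2$. We thus regard $B$ as a submanifold of $\R^N$. On a ball of radius $s$ centred at $y\in B$, the retraction onto $B$ parallel to the normal space at $y$ has Lipschitz constant at most $1+Cs^\alpha$. Composing deformations of $\R^N$ with it and using \eqref{e:double}, we see that $\tilde K$ is almost minimal in $\R^N$ near $x$, with gauge $Cs^\alpha$. Its blow-up limits at $x$ are minimal cones contained in $T_xM$, hence planes, $\mathbf Y$'s or $\mathbf T$'s. Under these conditions David's theorem \cite[Theorem 1.15 and Section 14]{Dav} states that the tangent cone is unique and that $\tilde K$ is locally its image under a $C^{1,\alpha'}$ diffeomorphism of $\R^N$. Restricting this map to $T_xM$ and retracting, we get such a diffeomorphism into $M$.

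The tangent cone is symmetric with respect to $T_x\partial W$. None of its faces lies in this plane. Otherwise the corresponding face of $\tilde K$ would be a symmetric graph over $\partial W$, hence contained in $\partial W$. The only remaining cones are a plane or a $\mathbf Y$ orthogonal to $\partial W$. A shear along the invariant direction of the cone then flattens the preimage of $\partial W$ and gives the required model.
\end{proof}

\section{Deformation results}\label{s:def}

In this section $K$ is a Plateau surface for $\rho_0\in\cW$.

\subsection{The response to a dipole}

A \emph{normal field} $v$ is a section of the normal bundle of the faces. Near a triple curve we orient the three sheets so that $\nu_1+\nu_2+\nu_3=0$, and we always require that $v_1+v_2+v_3=0$ on the curve. There is then a unique vector $\bar v$ normal to the curve with $\bar v\cdot\nu_i=v_i$. On contact curves we set $\bar v:=v\nu$.

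For a deformation of $K$, let $H$ be the mean curvature. Let $\beta$ be $\eta_1+\eta_2+\eta_3$ on triple curves, and the part of $\eta$ tangent to the wire on contact curves. The first variation of area along a field $Z$ tangent to the wire is
\begin{equation}\label{e:first}
-\int H\,\nu\cdot Z+\int_{\rm edges}\beta\cdot Z .
\end{equation}
If $K$ moves with normal velocity $v$ and the wire is fixed, the derivatives of $H$ and $\beta$ are
\[
Lv=\Delta v+|A|^2v,\qquad Rv=\textstyle\sum_i(\partial_{\eta_i}v_i)\,\nu_i+\text{terms of order zero}.
\]
The principal part of this problem is a Neumann problem along contact curves. Along triple curves it splits into a Dirichlet problem for $v_1+v_2+v_3$ and Neumann problems for the differences $v_i-v_j$. So the problem is elliptic.

The second variation
\[
q(v,w)=-\int w\,Lv+\int_{\rm edges}\bar w\cdot Rv
\]
is symmetric, and it equals $\int\nabla v\cdot\nabla w$ plus terms of order zero. By \eqref{e:decay} these terms are compact on the space $H^1$ of normal fields. Hence $q$ satisfies the Fredholm alternative. The fields vanishing near the vertices are dense in $H^1$, so the weak equation need only be checked away from the vertices.

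Let $\gamma$ be a smooth arc which is either part of a triple curve or contained in a face. Set $\kappa:=1/3$ in the first case and $\kappa:=0$ in the second. Let $O$ be a sheet on one side of $\gamma$, with Fermi coordinates $(s,t)$, $t>0$. Fix a radial bump function $\varphi$ of integral $1$, supported in the disc with centre $(0,1)$ and radius $1/2$, and put $\psi:=\partial_t\varphi$. Given distinct points $s_1,\dots,s_m$ of $\gamma$, a vector $c\in\R^m$ and a small $\varepsilon>0$, we define the sum of dipoles $\psi_{\varepsilon,c}\in C^\infty_c(O)$ by
\[
\psi_{\varepsilon,c}\,d\Haus^2=\sum_{l=1}^m\frac{c_l}{\varepsilon^{2}}\,\psi\Big(\frac{s-s_l}\varepsilon,\frac t\varepsilon\Big)\,ds\,dt .
\]

\begin{lemma}\label{l:dipole}
Let $\varepsilon\to0$ and let $c=c(\varepsilon)$ be unit vectors. Let $v=v(\varepsilon)\in H^1$ be $L^2$-orthogonal to $\ker q$ and satisfy $q(v,w)=\int\psi_{\varepsilon,c}\,w$ for all $w$. Then $\psi_{\varepsilon,c}$ is bounded in $H^1(O)^*$, $v$ is bounded in $H^1$, and
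\begin{align}
\int\psi_{\varepsilon,c}\,v&=C_\varphi+\frac\kappa{8\pi}+o(1),\label{e:energy}\\
\varepsilon\int\psi_{\varepsilon,c}\,\partial_Zv&=-\frac\kappa{8\pi}\sum_lc_l^2\,Z^t(s_l,0)+o(1).\label{e:force}
\end{align}
Here $C_\varphi$ depends only on $\varphi$, and $Z=Z^s\partial_s+Z^t\partial_t$ is any smooth tangent field on $\overline O$.
\end{lemma}

\begin{proof}
Since $\int\psi=0$, the first bound follows from Poincar\'e's inequality. The second follows from the Fredholm alternative.

Pass to a subsequence along which $c$ converges, and consider $v(s_l+\varepsilon s,\varepsilon t)$ on each sheet. The Dirichlet integrals are bounded, the metrics converge to the flat one, and the terms of order zero disappear. So the gradients subconverge, weakly up to $\gamma$ and strongly in $L^2$ on $\supp\psi$, to the gradient of a finite energy solution $V$ of the flat problem with source $c_l\psi$.

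Let $\Gamma:=-\frac1{2\pi}\log|\cdot|$. On $\{t>0\}$ the potential of the reflected source $\psi(s,-t)$ is
\[
h(s,t)=\frac1{2\pi}\,\frac{t+1}{s^2+(t+1)^2}.
\]
Suppose that $\gamma$ is a triple curve and that $O$ is the third sheet. Finite energy solutions of the Dirichlet and Neumann problems in a half-plane are unique up to constants. Hence, up to constants,
\[
V_1+V_2+V_3=c_l(\Gamma*\psi-h),\qquad V_3-V_1=V_3-V_2=c_l(\Gamma*\psi+h).
\]
Adding the three identities, we get $V=c_l(\Gamma*\psi+\kappa h)$ on $O$. This also holds when $\gamma$ lies in a face.

Put $C_\varphi:=\int\psi\,(\Gamma*\psi)$. We have $\int\psi\,\nabla(\Gamma*\psi)=0$, because $\nabla\Gamma$ is odd. By the mean value property,
\[
\int\psi h=-\partial_th(0,1)=\frac1{8\pi},\qquad
\int\psi\nabla h=-\nabla\partial_th(0,1)=\Big(0,-\frac1{8\pi}\Big).
\]
Summing over $l$ gives \eqref{e:energy} and \eqref{e:force}.
\end{proof}

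\subsection{Parametrization of the nearby surfaces}\label{s:chart}

Let $(\rho_0,K)\in\cK_k$ and $\alpha=1/k$. Let $\cF$ be a Banach space continuously embedded in $C^\infty(D)$. Fix $p>2$ with $p(1-\alpha)<2$, and let $\cV$ be the space of normal fields with $r^{-2}v$, $r^{-1}\nabla v$ and $\nabla^2v$ in $L^p$. We move $K$ in three ways.

\emph{The sheets.} Along each triple curve take Fermi coordinates $(s,t)$ on the three sheets, in a collar of width a small multiple of $r$, and put $\eta_i:=-\partial_t$. Let $\omega$ be a cutoff for the collar, equal to $1$ on the curve, with $|\nabla^j\omega|\le C_jr^{-j}$. For $v\in\cV$ define $\xi[v]:=v\nu$ outside the collars, and
\[
\xi[v]_i:=v_i\nu_i+\omega\,\ell_i(v_1,v_2,v_3)\,\eta_i
\]
inside, with all three functions evaluated at the same $(s,t)$. Here the $\ell_i$ are linear forms such that $\ell_i(v)=\bar v\cdot\eta_i$ on the curve whenever $v_1+v_2+v_3=0$. Thus $\xi[v]$ is continuous on $K$. The $\ell_i$ may depend smoothly on $s$ away from the vertices, and they are determined only up to multiples of $v_1+v_2+v_3$. Hence on finitely many disjoint compact arcs we can require that
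\begin{equation}\label{e:adapted}
\ell_1\text{ and }\ell_2\text{ do not involve }v_3 .
\end{equation}
Let $\exp$ be the exponential map of a metric on $\R^3$ for which $\partial W$ is totally geodesic.

\emph{The vertices.} Let $\Upsilon_a$, $a\in\R^n$, be the time-one flow of $\sum_ja_jZ_j$. The smooth fields $Z_j$ are tangent to $\partial W$ and supported near the vertices, and their $1$-jets at the vertices span those of all fields tangent to $\partial W$.

\emph{The wire.} For small $f\in\cF$ and $x$ near $\partial W$, let $\tau$ be the small solution of $(\rho_0+f)(x+\tau\nabla\rho_0(x))=\rho_0(x)$. Put $\Theta_f(x):=x+\chi_W(x)\,\tau\nabla\rho_0(x)$, where $\chi_W$ is a cutoff equal to $1$ near $\partial W$. This diffeomorphism takes $W$ to the wire of $\rho_0+f$.

For $u=(a,v)\in\cU:=\R^n\times\cV$ we now define
\begin{gather*}
X(f,u):=\Theta_f\circ\Upsilon_a\circ\exp\xi[v]:K\to\R^3,\\
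E(f,u):=(H,\beta)\in\cY:=L^p(\text{faces})\times W^{1-1/p,p}(\text{edges}),
\end{gather*}
where $H$ and $\beta$ are computed for $X(f,u)$ and the wire of $\rho_0+f$. We identify $\beta$ with its projection on the normal plane of the triple curve of $K$, or on the normal line of $K$ along a contact curve.

\begin{lemma}\label{l:chart}
For all but a discrete set of values of $p$ the following hold.
\begin{itemize}
\item[(i)] $E$ is of class $C^\infty$ near $0$, and $d_uE(0)$ is a Fredholm operator.
\item[(ii)] Let $(\rho_0+f,K')\in\cK_k$, with $f$ small and $K'$ close to $K$ in the Hausdorff distance. Then $K'$ is parametrized by $X(f,u)$ for some $u=(a,v)$ which depends continuously on $(f,K')$ and vanishes at $(0,K)$. The field $v$ is smooth away from the vertices.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{e:decay} the inclusion of each face is in $W^{2,p}$, and $\xi$ is bounded from $\cV$ to $W^{2,p}$. Thus $X$ is a smooth map with values in $W^{2,p}$. Since $p>2$, the space $W^{1,p}$ is an algebra of continuous functions, so $E$ is smooth.

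Up to finitely many dimensions, $d_uE(0)$ is the elliptic operator $(L,R)$ on $\cV$. Near a vertex, straighten the faces onto the sectors of the tangent cone. By \eqref{e:decay}, the operator differs from that of the cone by terms of scale-invariant size $O(r^\alpha)$. If we cut the sectors along their bisectors, the operator of the cone becomes an elliptic system on a single plane sector. Its indicial roots are $\pm\sqrt\lambda$, where $\lambda$ runs over the eigenvalues of the Laplacian on the link. If $2-2/p$ is not one of them, the theory of conical points \cite{Kon,MP} shows that $(L,R)$ is Fredholm from $\cV$ to the product of $L^p$ and the weighted trace space. The latter consists of the elements of $W^{1-1/p,p}$ which vanish at the vertices, so it has finite codimension.

(ii) By Lemma \ref{l:compact} we can choose $a$, continuously, so that $K'':=\Upsilon_a^{-1}\Theta_f^{-1}(K')$ has the same vertices and tangent cones as $K$. Extend the faces of $K''$ slightly across the edges, and require that $\exp\xi[v]$ take each face of $K$ into the corresponding face of $K''$. This is one equation for $v(x)$ outside the collars, and three equations for $(v_1,v_2,v_3)(s,t)$ inside. At scale $r$ the Jacobian is close to the identity, so there is a unique small solution.

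For $t=0$, the vector normal to the triple curve of $K$ which reaches that of $K''$ provides a solution. By uniqueness, $v$ is therefore a normal field and edges go to edges. Since the tangent cones agree, \eqref{e:decay} gives $|\nabla^jv|\le C_jr^{1+\alpha-j}$, uniformly in $K'$. Continuity in $\cV$ follows from Lemma \ref{l:compact} and dominated convergence.
\end{proof}

\section{Uniqueness results}\label{s:uniq}

We can now state the main theorem. A set is \emph{residual} if it contains a dense $G_\delta$.

\begin{theorem}\label{t:main}
For all $\rho$ in a residual subset of $\cW$, any two distinct Plateau surfaces for $\rho$ have different areas and different traces.
\end{theorem}

Together with Proposition \ref{p:reg}, this gives at once the following.

\begin{corollary}[Generic uniqueness of soap films]\label{c:main}
For all $\rho$ in a residual subset of $\cW$, and for every family $\mathcal C$ with finite infimum, there is exactly one minimizing film.
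\end{corollary}

\subsubsection*{Strategy of the proof}

A \emph{tie} is a pair of distinct Plateau surfaces for the same wire which have the same area or the same trace. As in \cite[Chapter 3]{Cal}, it is enough to exclude that ties persist on an open set of wires. If they do, the two surfaces agree near the wire (Lemma \ref{l:trace}). Walking inwards, we reach a first point where they separate. There one of them has a triple curve and the other continues smoothly (Lemma \ref{l:first}). By \eqref{e:energy}, a dipole placed near this point tells them apart.

It remains to bring the dipole there. We show that the identities satisfied by the ties survive the application of forces along the path, to first order and up to finitely many linear conditions (Proposition \ref{p:main}). Inside a face this is dual to unique continuation. At a triple curve unique continuation fails, because a Jacobi field may vanish on one sheet and slide the curve along it. We exclude such fields by differentiating the identities a second time and using \eqref{e:force}.

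\subsection{Preliminary reductions}

Let $\mathcal N_k$ be the set of $\rho$ which admit a tie whose members are in $\cK_k$ and are at Hausdorff distance at least $1/k$. By Lemma \ref{l:compact} it is closed, so Theorem \ref{t:main} amounts to showing that it has empty interior. \emph{From now on we assume, by contradiction, that $\mathcal N_k$ has an interior point $\rho_*$.}

Choose a dense sequence $(g_j)$ in $C^\infty(D)$ such that, for each rational ball $B\subset D$, the $g_j$ supported in $B$ are dense in $C_c^\infty(B)$. In the spirit of \cite{Flo}, let $\cF$ be the space of sums $\sum c_jg_j$ with $\sum|c_j|(1+\|g_j\|_{C^j})<\infty$, endowed with the quotient norm. It is a separable Banach space, and $\mathcal N_k$ contains an open ball of $\rho_*+\cF$.

The ties in the definition of $\mathcal N_k$ form a closed set, with compact fibres over this ball. So there is a Borel selection $\rho\mapsto(K^1(\rho),K^2(\rho))$. A Borel map is continuous after restriction to a dense $G_\delta$; see \cite[Theorems 12.13 and 8.38]{Kec} for both facts. Hence there is a dense $G_\delta$ subset $G$ of the ball on which the selection is continuous and on which, for each rational ball $B$,
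\begin{equation}\label{e:constant}
\text{the truth value of }\ K^1(\rho)\cap B=K^2(\rho)\cap B\ \text{ is locally constant.}
\end{equation}

Fix $\rho_0\in G$, write $K^i:=K^i(\rho_0)$, and apply Section \ref{s:chart} to both surfaces. We put
\[
\cM:=\cF\times\cU^1\times\cU^2,\qquad\cY:=\cY^1\times\cY^2,\qquad E:=(E^1,E^2),
\]
and we write $z=(f,u^1,u^2)=(f,u)$. By Lemma \ref{l:chart}(ii), the selected ties for $\rho\in G$ near $\rho_0$ form a set $\cG\subset\{E=0\}$ which contains $0$. It is the graph of a continuous function of $f$, so it is a Baire space. We shrink it around $0$ whenever needed.

Let $F\subset\cY$ be a finite-dimensional complement of the range of $d_uE(0)$, and let $d_0:=\dim\ker d_uE(0)$. Near $0$ the set $\cS:=E^{-1}(F)$ is a manifold with coordinates $(f,b)\in\cF\times\R^{d_0}$, and it contains $\cG$. Since $G$ is dense and $\R^{d_0}$ is locally compact, for each $z\in\cG$
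\begin{equation}\label{e:onto}
\text{every neighbourhood of $z$ in $\overline\cG$ projects onto a neighbourhood of $f(z)$ in $\cF$.}
\end{equation}
All of this is valid for any of the choices allowed in Section \ref{s:chart}.

\begin{lemma}\label{l:trace}
We have $\partial K^1=\partial K^2$.
\end{lemma}

\begin{proof}
Otherwise the traces differ for all $\rho\in G$ near $\rho_0$. Then the difference $\mathcal A(f,b)$ of the two areas vanishes on $\overline\cG$. By \eqref{e:first}, so does $\partial_b\mathcal A$. Moving the wire in the direction $g$ displaces a contact curve by $g/|\nabla\rho_0|$ along $\eta$. Hence
\[
\partial_f\mathcal A(0)\,g=\int_{\partial K^1}\frac g{|\nabla\rho_0|}-\int_{\partial K^2}\frac g{|\nabla\rho_0|},
\]
and this is nonzero for some $g\in\cF$. Near $0$, the equation $\mathcal A(\lambda g,b)=0$ is then equivalent to $\lambda=\lambda(b)$, with $\lambda(\cdot)$ smooth. By \eqref{e:onto}, every small number is a critical value of $\lambda(\cdot)$. This contradicts Sard's theorem.
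\end{proof}

\subsection{Analysis of the first point of separation}

A point of $K^1\cup K^2$ is \emph{shared} if $K^1=K^2$ near it. By Lemma \ref{l:trace} and unique continuation, the points of the contact curves are shared.

\begin{lemma}\label{l:first}
Up to exchanging $K^1$ and $K^2$, there is a simple path from a point $x_0$ of a contact curve to a point $x_*\in\Omega$ with the following properties.
\begin{itemize}
\item[(i)] Between its endpoints the path lies in $\Omega$, consists of shared points, and crosses triple curves finitely many times.
\item[(ii)] Near $x_*$, the set $K^1$ consists of three sheets meeting along a triple curve through $x_*$, and $K^2$ is a smooth surface containing one of them, say $O$. The path reaches $x_*$ from $O$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a point exceptional if it is a vertex of $K^1$ or $K^2$, or an isolated intersection point of their triple curves. By analyticity, exceptional points can accumulate only at vertices. So removing them disconnects neither surface, even locally.

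We may assume that $K^1\not\subset K^2$. Since every component of $K^1$ reaches the wire, there is a simple path in $K^1$ from a contact curve to $K^1\setminus K^2$. We choose it so that it stays in $\Omega$ after its start, avoids the exceptional points, and crosses triple curves finitely many times. Let $x_*$ be its first point which is not shared.

Near $x_*$ each surface has one sheet or three. Some sheet of $K^1$ overlaps some sheet of $K^2$ in open sets arbitrarily close to $x_*$, so these two sheets lie in the same analytic disc. If both surfaces were smooth at $x_*$, this point would be shared. If both had a triple curve, the two curves would coincide near $x_*$, and so would the two overlapping sheets. The remaining sheets would have the same conormals, and $x_*$ would again be shared. The only case left is (ii).
\end{proof}

\subsection{Perturbation argument}

\subsubsection*{Construction of the chain}

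We stop the path at a point of $O$ and cover it by a chain
\[
B_0,\ S_0,\ B_1,\ S_1,\ \dots,\ B_N,\ S_N
\]
of connected open subsets of $K^1$ whose closures are shared. The set $B_0$ is a half-disc around $x_0$. For $j\ge1$, the \emph{box} $B_j$ is a neighbourhood of the $j$-th crossing, made of three equal rectangles in Fermi coordinates. Each \emph{strip} $S_j$ has compact closure in a face, and $S_N$ contains a disc $U\subset O$. Consecutive sets overlap. We arrange that the closures of the sets preceding $B_j$ meet $\overline{B_j}$ only in its third sheet, away from the triple curve.

We choose the parametrizations of $K^1$ and $K^2$ so that they are identical near the chain. We also require that the fields $Z_j$ vanish there, that the collars avoid $B_0$ and the strips, and that \eqref{e:adapted} hold on the boxes.

A set $Q$ is \emph{admissible} if it is the union of an initial segment of the chain. If the next element is a box $B_j$ with $j\ge1$, we also allow the addition of an open set compactly contained in the open third sheet of $B_j$. Our choices ensure the following \emph{locality}: changing $v$ on a compact subset of an admissible $Q$ changes $X$ only on a compact subset of $Q$. Fix also a rational ball $B_*\ni x_0$, compactly contained in the interior of $\{\chi_W=1\}$, so small that changing $f$ in $B_*$ changes $X$ and $E$ only on a compact subset of $B_0$.

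Let $\chi_0\in C_c^\infty(\R^3)$ be equal to $1$ near the chain and supported in an open set where $K^1=K^2$. By \eqref{e:constant} and the local construction in Lemma \ref{l:chart}(ii), we may assume that $v^1=v^2$ on $\supp\chi_0$ for all $z\in\cG$. Let $\Pi:\cM\to\cM$ be the linear map which replaces $v^2$ by $v^2+\chi_0(v^1-v^2)$. It is the identity on $\cG$, and it takes values in
\[
\cM^=:=\{z:\ v^1=v^2\text{ on }\{\chi_0=1\}\}.
\]

For a nonempty admissible $Q$, let $N_Q\subset\cM^=$ be the space of triples $(g,v,v)$ with $\supp g\subset B_*$ and $v$ a smooth normal field compactly supported in $Q$; the components $a$ are zero. Let $\cY_Q$ be the space of pairs $(y,y)\in\cY$ with $y$ vanishing outside $Q$. It is closed and complemented, and its smooth elements with compact support in $Q$ are dense in it. We also put $N_\emptyset=0$ and $\cY_\emptyset=0$. By locality,
\begin{equation}\label{e:local}
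E(z+n)-E(z)\in\cY_Q\qquad\text{for small $z\in\cM^=$ and $n\in N_Q$.}
\end{equation}

\begin{definition}
A \emph{$Q$-relation} at $z\in\cG$ is a real $C^\infty$ function $\Phi$, defined near $z$ in $\cM$, which vanishes on $\cG$ and is invariant under small translations in $N_Q$. We set
\begin{align*}
P_Q(z)&:=\{\dot z\in\cM:\ dE(z)\dot z\in\cY_Q+F\},\\
T_Q(z)&:=\{\dot z\in P_Q(z):\ d\Phi(z)\dot z=0\text{ for all $Q$-relations $\Phi$ at $z$}\},
\end{align*}
and we denote by $\delta_Q(z)$ the codimension of $T_Q(z)$ in $P_Q(z)$.
\end{definition}

\begin{remark}
Up to $F$, the space $P_Q(z)$ consists of the responses of the two films to a motion of the wire and to a common force applied in $Q$. These spaces form a smooth bundle, because $dE$ has a right inverse modulo $\cY_Q+F$. Therefore $\delta_Q$ is lower semicontinuous on $\cG$. Every bounded linear functional of $z-\Pi z$ is a $Q$-relation, so
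\begin{equation}\label{e:equal}
\Pi\dot z=\dot z\qquad\text{for all }\dot z\in T_Q(z).
\end{equation}
\end{remark}

The aim of this subsection is the following bound.

\begin{proposition}\label{p:main}
If $Q$ is the union of an initial segment of the chain, then $\delta_Q\le d_0$ on $\cG$.
\end{proposition}

We first show that relations can be differentiated twice.

\begin{lemma}\label{l:hessian}
Suppose that $\delta_Q$ is finite and constant near $z$ in $\cG$. If $\Psi$ is a $Q$-relation at $z$ with $d\Psi(z)=0$, then $d^2\Psi(z)(\dot z,\dot z)=0$ for all $\dot z\in T_Q(z)$.
\end{lemma}

\begin{proof}
Let $\delta:=\delta_Q(z)$, and choose $Q$-relations $\Phi_1,\dots,\Phi_\delta$ whose differentials are independent on $P_Q(z)$. For $z'\in\cG$ near $z$, these differentials cut out $T_Q(z')$ in $P_Q(z')$. Consider
\[
\Xi(z'):=\Big(E(\Pi z')+dE(z)(z'-\Pi z')\ \bmod\ (\cY_Q+F),\ \ \Phi_1(z'),\dots,\Phi_\delta(z')\Big).
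\]
This map vanishes on $\cG$, and it is invariant under $N_Q$ by \eqref{e:local}. Its compositions with bounded linear functionals are thus $Q$-relations. Hence $T_Q(z')\subset\ker d\Xi(z')$ for $z'\in\cG$.

The operator $d\Xi(z)$ has kernel $T_Q(z)$ and has a right inverse. Let $\cM'$ be a closed complement of this kernel. For $z'\in\cG$ near $z$, both $T_Q(z')$ and $\ker d\Xi(z')$ are graphs of linear maps from $T_Q(z)$ to $\cM'$. So they coincide. Therefore the smooth vector field
\[
\zeta(z'):=\dot z-\big(d\Xi(z')|_{\cM'}\big)^{-1}d\Xi(z')\dot z
\]
is invariant under $N_Q$, equals $\dot z$ at $z$, and lies in $T_Q(z')$ for $z'\in\cG$.

It follows that $z'\mapsto d\Psi(z')\zeta(z')$ is again a $Q$-relation. Its derivative at $z$ in the direction $\dot z$ must vanish. Since $d\Psi(z)=0$, this derivative is $d^2\Psi(z)(\dot z,\dot z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
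We argue by induction along the chain. At $z\in\cG$ we identify $K^i$ with its image under $X^i(z)$, and the symbols $\nu,L,R,q$ refer to this Plateau surface. On each set of the chain, a variation $\dot v$ and the normal velocity it produces are related by a smooth pointwise isomorphism, which acts on the triple of sheets in the collars.

\medskip\noindent\emph{Step 1: the empty set.}
Here $P_\emptyset(z)=T_z\cS=\cF\times\R^{d_0}$. Suppose that $d_0+1$ relations have independent differentials on this space. They remain independent on $\cF'\times\R^{d_0}$ for some finite-dimensional $\cF'\subset\cF$. Near $z$, their common zero set in $(f(z)+\cF')\times\R^{d_0}$ is a manifold of dimension $\dim\cF'-1$. By \eqref{e:onto} its projection contains an open subset of $f(z)+\cF'$, which is impossible.

\medskip\noindent\emph{Step 2: a criterion for enlarging $Q$.}
Let $Q$ and $Q'=Q\cup B$ be admissible, where $B$ is the set being added, and assume that $\delta_Q(z)\le d_0$. Every $Q'$-relation is a $Q$-relation. So, among the differentials at $z$ of $Q'$-relations, those which vanish on $P_Q(z)$ form a subspace of codimension at most $d_0$. To prove that $\delta_{Q'}(z)\le d_0$, it suffices to show that they vanish on $P_{Q'}(z)$.

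Let then $\Phi$ be a $Q'$-relation with $d\Phi(z)=0$ on $P_Q(z)$. We can write
\[
d\Phi(z)=\Lambda\circ dE(z),\qquad\Lambda\in\cY^*,\qquad\Lambda=0\ \text{ on }\cY_Q+F .
\]
By the invariance of $\Phi$, the functional $y\mapsto\Lambda(y,y)$ annihilates $(Lv,Rv)$ for all smooth normal fields $v$ compactly supported in $B$. By elliptic regularity for the adjoint problem \cite{LM}, it is represented on $B$ by smooth densities. Green's formula then gives a normal field $w$ on $B$, smooth up to the edge, such that $Lw=0$, $Rw=0$ and
\begin{equation}\label{e:w}
\Lambda(y,y)=-\int w\,h+\int_{\rm edges}\bar w\cdot\beta\qquad\text{for $y=(h,\beta)$ compactly supported in $B$.}
\end{equation}
Moreover $w=0$ on $Q\cap B$. If $w\equiv0$, then $\Lambda$ vanishes on $\cY_{Q'}+F$, and so $d\Phi(z)$ vanishes on $P_{Q'}(z)$. \emph{It is thus enough to prove that $w\equiv0$.}

\medskip\noindent\emph{Step 3: leaving the wire.}
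Let $Q=\emptyset$ and $B=B_0$. By invariance, $\Lambda(d_fE(z)g)=0$ for all $g\in\cF$ supported in $B_*$. By density the same holds for all $g\in C_c^\infty(B_*)$. Take $g$ vanishing on the film. Then $X$ does not move to first order, and only the normal of the wire changes. So $d_fE^i(z)g=(0,\nu\,\partial_\nu g/|\nabla\rho|)$ for $i=1,2$, where $\rho=\rho_0+f(z)$. Since $\partial_\nu g$ is arbitrary, $w=0$ on an arc of the contact curve. As $Rw=0$, the Cauchy data of $w$ vanish there, and $w\equiv0$.

\medskip\noindent\emph{Step 4: moving inside a face.}
Let $B$ be a connected open subset of a face which meets $Q$. Then $w\equiv0$ by unique continuation.

\medskip\noindent\emph{Step 5: crossing a triple curve.}
Let $B=B_j$ with $j\ge1$, let $Q$ be the union of the preceding sets, and assume that $\delta_Q\le d_0$ on $\cG$. Let $\Sigma$ be the open third sheet of $B$. Exhaust $\Sigma$ by a sequence of connected, relatively compact open sets $V$ which meet $Q$. By Step 4, $\delta_{Q\cup V}\le d_0$ on $\cG$ for each of them.

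A bounded, integer-valued, lower semicontinuous function is locally constant on a dense open set. So the points at which every $\delta_{Q\cup V}$ is locally constant are dense in $\cG$. By semicontinuity, it suffices to bound $\delta_{Q\cup B}$ at such a point $z$.

Let $\Phi$, $\Lambda$ and $w$ be as in Step 2. By unique continuation $w=0$ on $\Sigma$, so $\bar w$ is a multiple of $\eta_3$. Suppose that $\bar w\equiv0$. Then all the $w_i$ vanish on the triple curve, and $Rw=0$ says that their conormal derivatives are equal, hence zero. In this case $w\equiv0$. We therefore assume that $\bar w\cdot\eta_3$ has a strict sign on a compact arc $\gamma$, and we seek a contradiction.

\smallskip
\emph{(a) A relation with zero differential.} Let $B'$ be a smaller box containing $\gamma$, and let $\chi=\chi(s,t)\in C_c^\infty(B)$ be equal to $1$ on $B'$. Define a field $Z:K^1\to\R^3$ by
\[
Z_i:=\chi\,\big(w_i\nu_i+(\bar w\cdot\eta_i)\eta_i\big),
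\]
where the last term is extended smoothly from the curve as a tangent field. Then $Z$ is continuous, it equals $\chi\bar w$ on the curve, and it is tangent to $\Sigma$. Let $J_Z(z')$ be the first variation \eqref{e:first} of $X^1(z')$ along this fixed field. The function $J_Z$ is smooth and vanishes on $\cG$. By \eqref{e:w},
\begin{equation}\label{e:dJ}
dJ_Z(z)=\Lambda\circ(\chi\,dE(z))\qquad\text{on }\cM^=.
\end{equation}

Take $V$ so large that it contains $\overline Q\cap\supp\chi$. Let $Z':=\theta Z$, where $\theta\in C_c^\infty(\Sigma)$ equals $1$ on $V$. Then $J_{Z'}=-\int H\,\nu\cdot Z'$, and both $H$ and $\nu\cdot Z'$ vanish at $z$. So $dJ_{Z'}(z)=0$. Put
\[
\tilde\Phi:=\Phi-\Lambda((1-\chi)E),\qquad\Psi:=\tilde\Phi-J_{Z-Z'} .
\]
The function $\Psi$ vanishes on $\cG$, and $d\Psi(z)=0$ on $\cM^=$ by \eqref{e:dJ}.

On $\cM^=$, each of the three terms of $\Psi$ is invariant under $N_{Q\cup V}$. For $\Phi$ this holds by assumption. For the second term it follows from \eqref{e:local}, because $w=0$ on $\Sigma$ and so $\Lambda$ vanishes on $\cY_{Q\cup V}$. For the third it follows from locality, because $Z-Z'=0$ on $Q\cup V$. Hence $\Psi\circ\Pi$ is a $(Q\cup V)$-relation with zero differential at $z$. Lemma \ref{l:hessian} and \eqref{e:equal} give, at $z$,
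\begin{equation}\label{e:second}
d^2J_{Z'}(\dot z,\dot z)=d^2J_Z(\dot z,\dot z)-d^2\tilde\Phi(\dot z,\dot z)\qquad\text{for all }\dot z\in T_{Q\cup V}(z).
\end{equation}
Note that the functions $J_Z$ and $\tilde\Phi$ do not depend on $V$.

\smallskip
\emph{(b) Choice of the dipoles.} Place dipoles $\psi_{\varepsilon,c}$ on $\Sigma$, near $m$ points of $\gamma$, and enlarge $V=V(\varepsilon)$ so that it contains their supports. Fix $\chi'=\chi'(s,t)\in C_c^\infty(B')$ equal to $1$ near $\gamma$. For $c$ in a subspace of codimension at most $\dim F$, we can choose $\dot z=(0,\dot u^1,\dot u^2)$, linearly in $c$, such that
\[
dE^1(z)\dot z=dE^2(z)\dot z=(-\psi_{\varepsilon,c},0).
\]
Let $\dot X$ and $v$ be the velocity and the normal velocity of the first film, and put $\dot z':=\dot z-(0,\chi'\dot v^1,\chi'\dot v^1)$. We impose three further requirements:
\begin{itemize}
\item $\dot z\in T_{Q\cup V}(z)$;
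\item $v$ is orthogonal to $\ker q$;
\item $\dot z'$ lies in a fixed closed complement of $\ker d_uE(z)$.
\end{itemize}
The total number of linear conditions on $c$ is bounded independently of $m$ and $\varepsilon$. We fix $m$ larger than this bound. Then for every small $\varepsilon$ there is a unit vector $c$ which satisfies them all.

\smallskip
\emph{(c) The right-hand side of \eqref{e:second} is bounded as $\varepsilon\to0$.} By Lemma \ref{l:dipole}, $v$ is bounded in $H^1$. Hence $\dot v^1$ and $\dot X$ are bounded in $H^1(B)$. Since $J_Z$ is a first order integral functional over $B$ with a smooth integrand, $d^2J_Z(\dot z,\dot z)=O(1)$.

The function $\tilde\Phi$ is invariant under equal changes of $v^1$ and $v^2$ supported in $B'$. So $d^2\tilde\Phi(\dot z,\dot z)=d^2\tilde\Phi(\dot z',\dot z')$. By \eqref{e:equal} we have $\dot v^1=\dot v^2$ on $B$. Thus both components of $dE(z)\dot z'$ are commutator terms in $\dot v^1$, supported in $\supp\nabla\chi'$. Near this set $v$ solves the homogeneous problem, so these terms are bounded in $\cY$ by local elliptic estimates. Since $d_uE(z)$ is Fredholm, the third requirement implies that $\dot z'$ is bounded. Therefore $d^2\tilde\Phi(\dot z,\dot z)=O(1)$.

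\smallskip
\emph{(d) The left-hand side of \eqref{e:second} is unbounded.} Since $H$ and $\nu\cdot Z'$ vanish at $z$,
\[
d^2J_{Z'}(\dot z,\dot z)=-2\int\dot H\,\dot\nu\cdot Z'=2\int\psi_{\varepsilon,c}\,\dot\nu\cdot Z .
\]
On $\Sigma$ we have $\dot\nu\cdot Z=-\nu\cdot\partial_Z\dot X=-\partial_Zv+\dot X\cdot\partial_Z\nu$. The last term is bounded in $H^1$, so it contributes $O(1)$. By \eqref{e:force}, with $\kappa=1/3$,
\[
\varepsilon\,d^2J_{Z'}(\dot z,\dot z)=\frac1{12\pi}\sum_lc_l^2\,Z^t(s_l,0)+o(1).
\]
On $\gamma$ the function $Z^t=-\bar w\cdot\eta_3$ has a strict sign, so the sum stays away from zero. This contradicts (c), and completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

We apply Proposition \ref{p:main} to the whole chain, at $z=0$. Let $q^i$ be the second variation of $K^i$, and recall that $U\subset O$. For all $h$ in a subspace $\mathcal D\subset C_c^\infty(U)$ of finite codimension, there is $\dot z\in T_Q(0)$ with $\dot f=0$ and $dE^i(0)\dot z=(-h,0)$ for $i=1,2$. Its normal velocities $v^1,v^2$ satisfy $q^i(v^i,w)=\int hw$ for all $w$. They agree on $U$ by \eqref{e:equal}. Since $L(v^1-v^2)=0$ on $O$, they agree on all of $O$.

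Now let $\sigma\in C_c^\infty(O)$ be orthogonal to $\ker q^1$ and to $\ker q^2$. Let $w^i$ be the solution, orthogonal to $\ker q^i$, of $q^i(w^i,w)=\int\sigma w$ for all $w$. By the symmetry of $q^i$,
\[
\int_Uh\,(w^1-w^2)=\int_O\sigma\,(v^1-v^2)=0\qquad\text{for all }h\in\mathcal D .
\]
Thus $(w^1-w^2)|_U$ lies in a fixed finite-dimensional space. For all $\sigma$ in a subspace of $C_c^\infty(O)$ of finite codimension, it follows that $w^1=w^2$ on $U$, hence on $O$. In particular
\begin{equation}\label{e:last}
\int\sigma\,w^1=\int\sigma\,w^2 .
\end{equation}

Take $m$ points on the triple curve which bounds $O$, with $m$ larger than this codimension. For every small $\varepsilon$ there is a unit vector $c$ such that \eqref{e:last} holds for $\sigma=\psi_{\varepsilon,c}$. By Lemma \ref{l:first}(ii) and \eqref{e:energy}, the left-hand side tends to $C_\varphi+\frac1{24\pi}$ and the right-hand side tends to $C_\varphi$. This contradiction shows that each $\mathcal N_k$ has empty interior. \qed

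\subsection{Wires without thickness}

Let $\Gamma\subset\R^3$ be a finite union of disjoint smooth embedded closed curves. A \emph{Plateau surface regular along $\Gamma$} is a nonempty compact set $K$, stationary in $\R^3\setminus\Gamma$, with the following local structure. Away from $\Gamma$ it is as in Definition \ref{d:plateau}. Near each point of $K\cap\Gamma$ it is a single smooth sheet with boundary $\Gamma$.

\begin{theorem}\label{t:thin}
For a residual set of $\Gamma$ in the $C^\infty$ topology, distinct Plateau surfaces regular along $\Gamma$ have different areas.
\end{theorem}

\begin{proof}
Ties are now pairs with equal area, and the only boundary model is a half-plane with its edge. The boundary condition enters the proof of Theorem \ref{t:main} in three places.
\begin{itemize}
\item In Section \ref{s:def}, we let $\cF$ be a space of vector fields and $\Theta_f:=\mathrm{id}+f$. Normal fields are required to vanish on $\Gamma$, and $E$ has no component there. This is a Dirichlet condition, so Lemmas \ref{l:dipole} and \ref{l:chart} are unchanged.
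\item In Lemma \ref{l:trace} we have $\partial_f\mathcal A(0)g=\int_\Gamma g\cdot(\eta^1-\eta^2)$, where $\eta^i:=0$ outside $K^i$. The same argument gives $\eta^1=\eta^2$. So the boundary points are again shared.
\item In Step 3, the field $w$ vanishes on $\Gamma$. Invariance under the fields $g$ supported in $B_*$ gives $0=-\int w\,L(g\cdot\nu)=\int_\Gamma(g\cdot\nu)\,\partial_\eta w$. So $w$ again has zero Cauchy data on an arc.\qedhere
\end{itemize}
\end{proof}

\subsubsection*{Further questions}

A minimizing film bounded by a curve can be singular on the curve itself; see \cite{DG} for the classification of the minimizing cones which contain a straight wire. For this reason Theorem \ref{t:thin} does not imply the analogue of Corollary \ref{c:main} for wires without thickness, and we leave that case open. We also do not treat films of dimension three or more, for which we have no counterpart of Lemma \ref{l:chart}.

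\begin{thebibliography}{99}\small
\bibitem{Alm76} F.~J. Almgren, \emph{Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints}, Mem. Amer. Math. Soc. 4 (1976), no. 165.
\bibitem{BCRT} M. Basok, D. Cherkashin, N. Rastegaev, Y. Teplitskaya, \emph{On uniqueness in Steiner problem}, Int. Math. Res. Not. (2024).
\bibitem{Cal} G. Caldini, \emph{Well-posedness properties of geometric variational problems: existence, regularity and uniqueness results}, Master's thesis, 2022, arXiv:2212.11951.
\bibitem{CMMS} G. Caldini, A. Marchese, A. Merlo, S. Steinbr\"uchel, \emph{Generic uniqueness for the Plateau problem}, J. Math. Pures Appl. 181 (2024), arXiv:2302.01320.
\bibitem{CMS} G. Caldini, A. Marchese, S. Steinbr\"uchel, \emph{Generic uniqueness of optimal transportation networks}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{Che} D. Cherkashin, \emph{A short proof of Oblakov's theorem}, arXiv:2608.22585.
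\bibitem{Dav} G. David, \emph{$C^{1+\alpha}$-regularity for two-dimensional almost-minimal sets in $\R^n$}, J. Geom. Anal. 20 (2010), arXiv:0806.2080.
\bibitem{DGM} C. De Lellis, F. Ghiraldin, F. Maggi, \emph{A direct approach to Plateau's problem}, J. Eur. Math. Soc. 19 (2017), arXiv:1408.4047.
\bibitem{DG} C. De Lellis, F. Glaudo, \emph{Boundary Plateau laws I, II}, arXiv:2610.37559 and arXiv:2610.37560.
\bibitem{Flo} A. Floer, \emph{The unregularized gradient flow of the symplectic action}, Comm. Pure Appl. Math. 41 (1988).
\bibitem{GJ} M. Gr\"uter, J. Jost, \emph{Allard type regularity results for varifolds with free boundaries}, Ann. Scuola Norm. Sup. Pisa 13 (1986).
\bibitem{HP} J. Harrison, H. Pugh, \emph{Existence and soap film regularity of solutions to Plateau's problem}, Adv. Calc. Var. 9 (2016), arXiv:1310.0508.
\bibitem{Isa} V. Isakov, \emph{On uniqueness of recovery of a discontinuous conductivity coefficient}, Comm. Pure Appl. Math. 41 (1988).
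\bibitem{Kal} A. K\"all\'en, \emph{Isometric embedding of a smooth compact manifold with a metric of low regularity}, Ark. Mat. 16 (1978).
\bibitem{Kec} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{KNS} D. Kinderlehrer, L. Nirenberg, J. Spruck, \emph{Regularity in elliptic free boundary problems I}, J. Analyse Math. 34 (1978).
\bibitem{Kon} V.~A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967).
\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-homogeneous boundary value problems and applications I}, Springer, 1972.
\bibitem{MP} V.~G. Maz'ya, B.~A. Plamenevskii, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Math. Nachr. 81 (1978).
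\bibitem{Mor78} F. Morgan, \emph{Almost every curve in $\R^3$ bounds a unique area minimizing surface}, Invent. Math. 45 (1978).
\bibitem{Mor82} F. Morgan, \emph{Measures on spaces of surfaces}, Arch. Rational Mech. Anal. 78 (1982).
\bibitem{Tay76} J.~E. Taylor, \emph{The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces}, Ann. of Math. 103 (1976).
\bibitem{Tay77} J.~E. Taylor, \emph{Boundary regularity for solutions to various capillarity and free boundary problems}, Comm. Partial Differential Equations 2 (1977).
\bibitem{Whi} B. White, \emph{The space of $m$-dimensional surfaces that are stationary for a parametric elliptic functional}, Indiana Univ. Math. J. 36 (1987).
\end{thebibliography}

\end{document}
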